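\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\bh}{\mathbb H}
\newcommand{\br}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Lip}{\mathrm{Lip}}
\title[Lengths of laminations and convergence]{Lengths of doubly incompressible laminations and convergence of Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $M$ be a compact hyperbolisable $3$-manifold whose boundary may be compressible and may contain tori. We prove that the length of a doubly incompressible lamination is comparable to the displacement of the generators of $\pi_1(M)$. The estimate is locally uniform in the lamination, and holds for all discrete faithful representations, in any dimension and in pinched negative curvature. It gives a quantitative form of the convergence theorem of Kim, Lecuire and Ohshika, free of any assumption on the representations. Conversely, near every other lamination, bounded length fails to force convergence. The main step is to show that Thurston's length function is continuous at disc-busting laminations, up to and including the Morgan--Shalen boundary.
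\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A basic problem about Kleinian groups is to recognise, from data on the boundary of a $3$-manifold, when a sequence of hyperbolic structures has an algebraically convergent subsequence. For quasi-Fuchsian groups, Thurston's double limit theorem \cite{Th2} gives convergence when the two conformal structures tend to binding laminations. Thurston also showed that a bound on the length of a doubly incompressible multi-curve confines a representation to a compact set \cite{Th3}.

For compressible boundary, convergence theorems involving the Masur domain were proved by Otal \cite{Ot}, Canary \cite{Ca1}, Ohshika \cite{Oh1} and Kleineidam--Souto \cite{KS}. Lecuire \cite{Le2} treated geometrically finite structures in which a fixed doubly incompressible lamination has bounded length. Kim, Lecuire and Ohshika \cite{KLO} then settled Thurston's conjecture on function groups by letting the lamination vary. They showed that convex cocompact representations $\rho_n$ uniformising $M$ subconverge if the lengths $\ell_{\rho_n}(\lambda_n)$ are bounded and $\lambda_n$ tends to a doubly incompressible lamination. They expected that convex cocompactness could be dropped. See \cite[Theorem 3.3]{BBCLM} for incompressible boundary, and \cite{Le3} for a survey.

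In this paper we replace that compactness statement by a two-sided linear estimate, valid for all discrete faithful representations, and we prove the converse.

Let $M$ be a compact orientable $3$-manifold whose interior has a complete hyperbolic metric. Let $\partial_0M$ be the union of the boundary components of negative Euler characteristic, which we assume non-empty. We write $\ML(\partial M)$ for the space of measured laminations on $\partial_0M$. A lamination $\lambda$ is {\em doubly incompressible} if $\inf_E i(\lambda,\partial E)>0$, where $E$ ranges over the essential discs and annuli in $M$. It is {\em disc-busting} if this holds with $E$ ranging over the essential discs only. When $\partial M$ is incompressible, every lamination is disc-busting.

Fix a finite generating set $S$ of $\Gamma=\pi_1(M)$. For an isometric action $\rho$ of $\Gamma$ on a space $X$, set
$$\|\rho\|=\inf_{o\in X}\max_{s\in S}d(o,\rho(s)o).$$
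We call a Hadamard manifold {\em $\Lambda$-pinched} if its dimension is at most $\Lambda$ and its sectional curvatures lie in $[-\Lambda,-1]$. As usual, $AH(M)$ is the space of conjugacy classes of discrete faithful representations of $\Gamma$ in $PSL_2(\mathbb C)$. For $m$ in the Teichm\"uller space $\mathcal T(\partial_0M)$, let $\rho_m\in AH(M)$ be the minimally parabolic geometrically finite representation which uniformises $M$ with conformal boundary $m$. The length $\ell_\rho(\lambda)$ is defined in Section \ref{length}. It is the usual one for weighted multi-curves and for realised laminations.

\begin{thm}\label{main}
For a non-zero $\lambda\in\ML(\partial M)$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\lambda$ is doubly incompressible.
\item For every $\Lambda$ there are $C>0$ and a neighbourhood $U$ of $\lambda$ such that
$$C^{-1}\|\rho\|-C\ \le\ \ell_\rho(\mu)\ \le\ C\|\rho\|$$
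for all $\mu\in U$ and all discrete faithful representations $\rho$ of $\Gamma$ in the isometry group of a $\Lambda$-pinched Hadamard manifold.
\item If $\lambda_n\to\lambda$, $\rho_n\in AH(M)$ and $(\ell_{\rho_n}(\lambda_n))$ is bounded, then $(\rho_n)$ has a convergent subsequence.
\item If $\lambda_n\to\lambda$, $m_n\in\mathcal T(\partial_0M)$ and $(\ell_{m_n}(\lambda_n))$ is bounded, then $(\rho_{m_n})$ has a convergent subsequence.
\end{enumerate}
\end{thm}

Theorem 2 of \cite{KLO} is the implication (a)$\Rightarrow$(c) for convex cocompact representations uniformising $M$. Here the representations may have cusps and degenerate ends, and their quotients need not be homeomorphic to the interior of $M$. For surface groups acting on $\bh^3$, an estimate like (b) can be extracted from Thurston's efficiency of pleated surfaces \cite{Th2}, and divergence results were proved by Ohshika \cite{Oh2}.

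We also obtain Theorem 1 of \cite{KLO} with arbitrary cusps.

\begin{thm}\label{cusps}
Let $\rho_0$ be a geometrically finite representation uniformising $M$. Let $P_0\subset\partial_0M$ be the possibly empty multi-curve corresponding to its rank-one cusps. Suppose that $m_n\in\mathcal T(\partial_0M-P_0)$ converges in the Thurston compactification to $[\lambda]$, and that $\lambda+P_0$ is doubly incompressible. Then the quasi-conformal deformations of $\rho_0$ with conformal boundaries $m_n$ have a convergent subsequence in $AH(M)$.
\end{thm}

Both theorems rest on a continuity property. Given actions $\rho_n$ and $\rho$ with base points $o_n$ and $o$, and numbers $s_n\ge1$, we write $\rho_n/s_n\to\rho$ if
$$s_n^{-1}d(o_n,\rho_n(g)o_n)\longrightarrow d(o,\rho(g)o)\quad\text{for all }g\in\Gamma .$$
This covers both algebraic convergence and degeneration to an $\br$-tree.

\begin{thm}\label{cont}
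Let $\rho_n$ be discrete faithful actions of $\Gamma$ on $\Lambda$-pinched Hadamard manifolds, with $\rho_n/s_n\to\rho$. If $\lambda_n\to\lambda$ and $\lambda$ is disc-busting, then
$$s_n^{-1}\ell_{\rho_n}(\lambda_n)\longrightarrow\ell_\rho(\lambda).$$
In particular, the length function on $AH(M)\times\ML(\partial M)$ is continuous at every $(\rho,\lambda)$ with $\lambda$ disc-busting.
\end{thm}

For incompressible boundary, the last sentence is Brock's theorem \cite{Br}. Some condition on $\lambda$ is needed in general. A curve disjoint from a non-separating meridian is a projective limit of meridians \cite[\S3]{Le2}, and meridians have length zero.

The same proof applies to Bonahon's geodesic currents \cite{Bo2}.

\begin{thm}\label{currents}
Let $\Gamma$ be a non-elementary torsion-free hyperbolic group. Consider its discrete faithful actions on $\Lambda$-pinched Hadamard manifolds and its small actions on $\br$-trees. For each of them, stable length extends to a continuous linear function on geodesic currents. If $\rho_n$ are such actions, $\rho_n/s_n\to\rho$, and $\nu_n\to\nu$ are currents, then $s_n^{-1}\ell_{\rho_n}(\nu_n)\to\ell_\rho(\nu)$.
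\end{thm}

Continuous extensions were known for cocompact actions \cite{Bo2,EPS}, for very small actions of free groups on trees \cite{KL}, and for actions with bounded backtracking \cite{CR}. The last paper also reports work of M.~Kapovich and Mart\'inez-Granado on small actions of freely indecomposable groups. Limits of curves of sublinear length in a fixed proper action are studied by Minsky and Wang \cite{MW}.

Two questions are not settled here. First, Theorem \ref{main} characterises laminations, not individual sequences; a criterion for individual sequences of surface groups is given in \cite{BBCL}. Secondly, the hypothesis in (d) is weaker than convergence of $m_n$ to $[\lambda]$ in the Thurston compactification. Under that stronger hypothesis we prove only a partial converse, Proposition \ref{thurston}.

The proof goes as follows. We call a path in $\Gamma$ {\em taut} if, roughly, two subpaths with similar endpoints which represent the same element must have the same length. We show that the image of a taut path backtracks only by a small proportion of its length, uniformly over all the actions considered. Otherwise there is a long thin strip between two parts of the path. By the Margulis lemma, two cross-cuts of this strip represent the same element of $\Gamma$, which contradicts tautness. On the other hand, leaves of disc-busting laminations are taut, since a failure of tautness produces a meridian of small intersection number.

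The chain of ideas from backtracking to strips, commuting elements and meridians comes from \cite[\S\S5--6]{KLO}, which builds on Bonahon \cite{Bo1} and Otal \cite{Ot}. The new point is to run it for arbitrary paths in the group, with uniform constants, so that no train track has to be adapted to a limit tree. The topological input on $\br$-trees is Lecuire's realisation theorem, Theorem B below.

\medskip\noindent{\bf Plan of the paper.}
Section \ref{pre} contains definitions and quoted results. In Sections \ref{strips} and \ref{rungs} we prove the estimate for taut paths. In Section \ref{leaves} we show that leaves of disc-busting laminations are taut. Section \ref{convergence} gives the continuity and convergence statements, and Section \ref{divergence} gives the converse.

\section{Preliminaries}\label{pre}

\subsection{Gromov products}
Put $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. This is $1$-Lipschitz in each of the three points. Pinched Hadamard manifolds and $\br$-trees are CAT$(-1)$, and in a CAT$(-1)$ space we have \cite{NS}
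\begin{equation}\label{strong}
e^{-(x|z)_o}\le e^{-(x|y)_o}+e^{-(y|z)_o}.
\end{equation}
In particular,
\begin{equation}\label{hyp}
(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-1 .
\end{equation}
The stable length $\ell(h)=\lim d(y,h^ny)/n$ of an isometry $h$ satisfies
\begin{equation}\label{stable}
\ell(h)\ge d(y,hy)-2(y|h^2y)_{hy}-2 .
\end{equation}
Indeed, if the right-hand side is positive, then \eqref{hyp} and induction give $(y|h^{n+1}y)_{h^ny}\le(y|h^2y)_{hy}+1$ for all $n\geq1$.

\subsection{Uniformly small actions}
In this subsection and in Sections \ref{strips} and \ref{rungs}, $\Gamma$ is any finitely generated torsion-free group in which the centraliser $Z(g)$ of each $g\ne1$ is abelian and malnormal. This holds for $\pi_1(M)$ and for torsion-free hyperbolic groups. We shall use two consequences.
\begin{itemize}
\item If a non-trivial power of $g$ commutes with $hgh^{-1}$, then $h\in Z(g)$.
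\item Virtually nilpotent subgroups are abelian. Indeed, such a subgroup, if non-trivial, normalises a non-trivial abelian subgroup, and hence lies in its centraliser.
\end{itemize}
We often write $gx$ for $\rho(g)x$.

Let $\kappa\ge1$. An action of $\Gamma$ on a CAT$(-1)$ space is {\em $\kappa$-small} if:
\begin{itemize}
\item[(S1)] whenever $\tau\ge1$, $d(x,y)\ge\kappa\tau$, and $g,h\in\Gamma$ each move both $x$ and $y$ by at most $\tau$, the elements $g$ and $h$ commute;
\item[(S2)] if $\ell_\rho(g)>0$, then $Z(g)$ is cyclic.
\end{itemize}
An action on an $\br$-tree is {\em small} if stabilisers of non-degenerate arcs are virtually abelian. The following is the usual commutator argument \cite{Be,Pa}.

\begin{lemma}\label{small}
There is $\kappa=\kappa(\Lambda)$ such that every discrete faithful action of $\Gamma$ on a $\Lambda$-pinched Hadamard manifold is $\kappa$-small. If $\Gamma$ is hyperbolic, so is every small action on an $\br$-tree.
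\end{lemma}

\begin{proof}
Let $\eps_0$ be a Margulis constant for $\Lambda$-pinched manifolds. Let $x,y,g,h$ be as in (S1), and let $\sigma$ be the geodesic from $x$ to $y$, with midpoint $\sigma(0)$. Two geodesics whose endpoints are within $\tau$ approach each other exponentially away from their ends. Hence, if $\kappa$ is large in terms of $\eps_0$ alone, there is $t_g$ with $|t_g|\le2\tau$ and
$$d(g^{\pm1}\sigma(t),\sigma(t\pm t_g))\le\eps_0/10\quad\text{for }|t|\le20\tau,$$
and likewise for $h$.

Put $c=[g,h]$. The elements $c$, $gcg^{-1}$ and $hch^{-1}$ are words of length at most $6$ with zero exponent sums, so they move $\sigma(0)$ by less than $\eps_0$. They generate a virtually nilpotent group, and therefore commute. If $c\neq1$, then $g$ and $h$ lie in the abelian group $Z(c)$, which is absurd. This proves (S1). In a tree the error $\eps_0/10$ is zero, so the three elements fix $\sigma([-1,1])$, and we conclude in the same way.

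If $\ell_\rho(g)>0$ and the action is discrete and faithful, then $Z(g)$ acts properly on the axis of $g$, so it is cyclic. In a torsion-free hyperbolic group, (S2) is automatic.
\end{proof}

\subsection{Laminations on the boundary}
Fix a hyperbolic metric on $\partial_0M$, and let $\tilde M$ be the universal cover of $M$. A {\em meridian} is the boundary of an essential disc. A geodesic {\em crosses} a lamination if it meets some leaf transversely. A geodesic on $\partial_0M$ is {\em homoclinic} if a lift to $\partial\tilde M$ contains pairs of points whose distance in $\tilde M$ stays bounded while the difference of their parameters tends to infinity.

\begin{thA}[Casson's criterion; {\cite[Th\'eor\`eme B.1]{Le1}, \cite[Lemma 2.4]{KLO}}]
A Hausdorff limit of meridians contains a homoclinic leaf.
\end{thA}

A lamination on a component $\Sigma$ of $\partial_0M$ is {\em realised} in a $\Gamma$-tree $T$ if there is a continuous $\pi_1(\Sigma)$-equivariant map $\bh^2\to T$ which is injective on each lift of each leaf.

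\begin{thB}[{\cite[Proposition 6.1]{Le2}; see also \cite[Lemma 3.1]{KLO}}]
Suppose that $\pi_1(M)$ has a small minimal action on an $\br$-tree $T$ which is not a point. If $\lambda\neq0$ is doubly incompressible, then some component of $\lambda$ is realised in $T$.
\end{thB}

\begin{thC}[{\cite{BC,Ca2}}]
For each small $r>0$ there is a constant $\Lip(r)$ with the following property. Let $\rho\in AH(M)$ have domain of discontinuity $\Omega$ and conformal boundary $m$. If no meridian of $m$ is shorter than $r$, then the nearest point retraction from $\Omega$, with its Poincar\'e metric, to the convex hull of the limit set is $\Lip(r)$-Lipschitz.

With no assumption on meridians, a curve $c$ of length $L$ in $m$ satisfies $\ell_\rho(c)\le45Le^{L/2}$.
\end{thC}

\subsection{Length functions}\label{length}
Let $(\varphi_t)$ be a flow on a compact metrisable space $Y$, and let $\tilde Y\to Y$ be a regular covering with group $\Gamma$. Choose a continuous compactly supported $\psi\ge0$ on $\tilde Y$ with $\sum_g\psi(g^{-1}v)=1$ for all $v$. For an isometric action $\rho$ on any metric space $X$, a point $o\in X$ and an integer $N\geq1$, put
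$$F_N(v)=\sum_{g,h\in\Gamma}\psi(g^{-1}v)\,\psi(h^{-1}\varphi_Nv)\,d(go,ho).$$
This descends to a continuous function on $Y$, and $F_{N+N'}\le F_N+F_{N'}\circ\varphi_N$. For a finite invariant measure $\nu$ on $Y$, of mass $|\nu|$, define
$$L_N(\rho,o,\nu)=\frac1N\int_YF_N\,d\nu,\qquad \ell_\rho(\nu)=\lim_NL_N(\rho,o,\nu)=\inf_NL_N(\rho,o,\nu).$$
Changing $o$ or $\psi$ changes $F_N$ by an amount bounded independently of $N$, so it does not change $\ell_\rho(\nu)$. Note that
\begin{equation}\label{finite}
L_N(\rho,o,\nu)=\sum_g a_{N,g}(\nu)\,d(o,go),
\end{equation}
where $g$ runs over a finite set depending on $N$ but not on $\rho$, $o$ or $\nu$, and the $a_{N,g}$ are continuous linear functions of $\nu$. Taking $N=1$ gives
\begin{equation}\label{upper}
\ell_\rho(\nu)\le C_0|\nu|\,\|\rho\|
\end{equation}
for a constant $C_0$ independent of $\rho$ and $\nu$.

For laminations, $Y$ is the unit tangent bundle of $\partial_0M$ with its geodesic flow, and $\tilde Y$ is the cover induced by $\tilde M$. We identify $\lambda$ with the invariant measure which is locally the product of its transverse measure and arc length, shared equally between the two orientations. This measure depends continuously on $\lambda$. For a weighted multi-curve we get $\ell_\rho(\sum w_jc_j)=\sum w_j\ell_\rho(c_j)$.

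Suppose that a continuous equivariant map $f:\bh^2\to X$ sends each lifted leaf $\gamma$ of a component of $\lambda$ injectively into a geodesic. Then $d(f\gamma(0),f\gamma(N))$ is additive in $N$ and differs from $F_N$ by a bounded amount. So the length of this component is the integral of $d(f\gamma(0),f\gamma(1))$, which is positive. In particular, Theorem B gives $\ell_T(\lambda)>0$.

\section{From backtracking to strips}\label{strips}

A {\em path} in $\Gamma$ is a sequence $(g_j)$, indexed by an interval of integers, with $g_j^{-1}g_{j+1}\in S$. It is {\em $K$-taut} if its indices have a colouring $\chi$ by $K$ colours such that, for all $p\le q$ and $p'\le q'$,
$$\chi(p)=\chi(p'),\quad\chi(q)=\chi(q'),\quad g_p^{-1}g_q=g_{p'}^{-1}g_{q'}\quad\Longrightarrow\quad q-p=q'-p'.$$
For instance, geodesics of the word metric are $1$-taut. Given an action and a base point $o$, we write
$$x_j=g_jo,\qquad D=\max\{1,\ \max_{s\in S}d(o,so)\}.$$
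Thus $d(x_j,x_{j+1})\le D$. This section and the next are devoted to the following estimate.

\begin{prop}\label{key}
Given $\Gamma,S,\kappa,K$ and $\eps\in(0,1]$, there is $N_0$ with the following property. For every $\kappa$-small action, every base point, all $N\ge N_0$ and $k\ge1$, and every $K$-taut path $(g_j)_{0\le j\le kN}$,
\begin{equation}\label{noback}
\sum_{i=0}^{k-1}d(x_{iN},x_{(i+1)N})\le d(x_0,x_{kN})+\eps DkN .
\end{equation}
\end{prop}

It is essential that $N_0$ depends neither on $k$ nor on the action. We first show that a broken geodesic can lose much length only if two of its sides have a long overlap in opposite directions. This plays the role of the area estimates in \cite{Bo1,KLO}; compare also Ol'shanskii's lemmas on hyperbolic polygons \cite{Ol}.

\begin{lemma}\label{polygon}
Let $y_0,\dots,y_k$ be points of a CAT$(-1)$ space. Take Gromov products at $y_0$, and put $a_j=(y_j|y_{j+1})$. Suppose that $W\ge0$ and
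$$(y_{i+1}|y_j)\le\max\{a_i,a_j\}+W\quad\text{for all }0\le i<j<k .$$
Then $\sum_jd(y_j,y_{j+1})\le d(y_0,y_k)+(4W+2)k$.
\end{lemma}

\begin{proof}
Put $h_j=d(y_0,y_j)$. Then $a_0=h_0=0$, $a_j\le h_j$, and
$$\sum_{j<k}d(y_j,y_{j+1})-d(y_0,y_k)=2\sum_{j<k}(h_j-a_j).$$
The sum $\sum(h_j-a_j)$ is the measure of the set of pairs $(j,t)$ with $a_j<t\le h_j$. For such a pair, let $i=i(j,t)$ be the largest index below $j$ with $a_i<t$. Call the pair {\em good} if $t\le(y_{i+1}|y_j)$, and {\em bad} otherwise.

Every pair of indices $(i,j)$ which arises satisfies $a_l>\max\{a_i,a_j\}$ for $i<l<j$. If $a_i\le a_j$, this determines $i$ from $j$. If $a_i>a_j$, it determines $j$ from $i$. Hence at most $2k$ pairs of indices arise. For each of them, the good values of $t$ lie in an interval of length $W$. So the good pairs have measure at most $2kW$.

If $(j,t)$ is bad, then $i+1<j$, since $(y_j|y_j)=h_j\ge t$. By \eqref{strong},
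$$1<e^{t-(y_{i+1}|y_j)}\le\sum_{i<l<j}e^{t-a_l}.$$
For fixed $t$, the ranges $i(j,t)<l<j$ are disjoint for different $j$, and $a_l\ge t$ on each of them. So the number of bad pairs with this value of $t$ is at most $\sum_{l:\,a_l\ge t}e^{t-a_l}$. Integrating in $t$, we see that the bad pairs have measure at most $k$.
\end{proof}

Let $A\ge1$. Points $z_1,\dots,z_n$ are {\em $A$-aligned} along a geodesic $\gamma$, with parameters $t_l$, if
$$t_{l+1}-t_l\ge D\quad\text{and}\quad d(z_l,\gamma(t_l))\le AD\quad\text{for all }l.$$

\begin{lemma}\label{ladder}
Put $A=70/\eps$, and let $N$ be large in terms of $\eps$. If a path violates \eqref{noback}, there are $n\ge\eps N/32$ and indices
$$p_1<\dots<p_n\le q_n<\dots<q_1,\qquad (p_n-p_1)+(q_1-q_n)\le An,$$
such that $(x_{p_l})$ and $(x_{q_l})$ are $A$-aligned along the same geodesic with the same parameters.
\end{lemma}

\begin{proof}
Apply Lemma \ref{polygon} to $y_i=x_{iN}$. For large $N$ we find $i<j$ with
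$$(y_{i+1}|y_j)\ge t_0+\eps DN/5,\qquad\text{where }t_0=\max\{a_i,a_j\}+1 .$$
Let $\gamma$ be the geodesic from $y_0$ to $y_j$, parametrised by distance from $y_0$, and put $\phi(x)=(x|y_j)$. Both $\phi(y_{i+1})$ and $\phi(y_j)$ are at least $t_0+\eps DN/5$. We have $\phi(y_{j+1})=a_j\le t_0$. Also $\phi(y_i)\le t_0$, because $a_i\ge\min\{\phi(y_i),\phi(y_{i+1})\}-1$.

For $1\le l\le n_0=\lfloor\eps N/15\rfloor$, put $t_l=t_0+3lD$. Let $p_l$ be the first index in $[iN,(i+1)N]$, and $q_l$ the last index in $[jN,(j+1)N]$, at which $\phi\ge t_l$. Since $\phi$ is $1$-Lipschitz, $\phi(x_{p_l})$ and $\phi(x_{q_l})$ lie in $[t_l,t_l+D)$. So $p_l$ is strictly increasing and $q_l$ is strictly decreasing.

The numbers $(p_{l+1}-p_l)+(q_l-q_{l+1})$ have sum at most $2N$, and there are $n_0-1\ge\eps N/16$ of them. At least half are therefore at most $64/\eps$. Keep only the corresponding values of $l$.

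For such an $l$, put $x=x_{p_l}$ and $x'=x_{p_{l+1}}$. As $\phi(x')>\phi(x)+1$, inequality \eqref{hyp} gives $(x|x')\le\phi(x)+1$. Hence
$$d(y_0,x)\le(x|x')+d(x,x')\le t_l+D+1+64D/\eps .$$
Again by \eqref{hyp}, $(x|\gamma(t_l))\ge t_l-1$. Therefore
$$d(x,\gamma(t_l))=d(y_0,x)+t_l-2(x|\gamma(t_l))\le(4+64/\eps)D\le AD .$$
The same argument applies to $x_{q_l}$. Renumber the $n\ge\eps N/32$ values of $l$ that were kept. Finally, $2N\le An$.
\end{proof}

\section{Repetition along a strip}\label{rungs}

A long geodesic segment can be almost fixed by arbitrarily many elements, for instance inside a Margulis tube. This cannot happen if a path in $\Gamma$ travels along the segment at a definite speed.

\begin{lemma}\label{stab}
Given $\Gamma,S,\kappa$ and $A\ge1$, there are integers $R$ and $B$ with the following property. Consider a $\kappa$-small action, a base point, a path, and indices $p_0<\dots<p_R$ with $p_R-p_0\le4AR$. If $x_{p_0},\dots,x_{p_R}$ are $A$-aligned, then at most $B$ elements of $\Gamma$ move both $x_{p_0}$ and $x_{p_R}$ by at most $4AD$.
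\end{lemma}

\begin{proof}
Choose an integer $r\ge(8\kappa+14)A$. Let $w$ be an integer greater than twice the number of elements of word length at most $8Ar$, and put $R=rw$. At least half of the $w$ differences $p_{(i+1)r}-p_{ir}$ are at most $8Ar$. Hence there are $i<i'$ with
$$g_{p_{ir}}^{-1}g_{p_{(i+1)r}}=g_{p_{i'r}}^{-1}g_{p_{(i'+1)r}} .$$
Put $h=g_{p_{i'r}}g_{p_{ir}}^{-1}$, $y=x_{p_{ir}}$ and $z=x_{p_{(i+1)r}}$. Then $hy=x_{p_{i'r}}$ and $hz=x_{p_{(i'+1)r}}$. So $y,z,hy,hz$ lie within $AD$ of four points which occur in this order on the aligning geodesic $\gamma$. The first two of these are at least $rD$ apart, and so are the last two.

It follows that $d(y,hy)\ge(r-2A)D$, that $(y|hz)_{hy}\le3AD$, and that
$$(hz|h^2y)_{hy}=(z|hy)_y\ge(r-3A)D>3AD+1 .$$
By \eqref{hyp}, $(y|h^2y)_{hy}\le3AD+1$. Then \eqref{stable} gives
$$\ell_\rho(h)\ge(r-8A-4)D\ge D.$$
By (S2), $Z(h)$ is cyclic. Moreover $h$ is conjugate to an element of word length at most $4AR$. So $[Z(h):\langle h\rangle]\le b$, where $b$ is the largest such index among the finitely many non-trivial elements of that length with cyclic centraliser. A generator of $Z(h)$ thus has stable length at least $D/b$.

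Now let $v\ne1$ move $x_{p_0}$ and $x_{p_R}$ by at most $4AD$. By convexity, $v$ moves each point of $\gamma([t_0,t_R])$ by at most $6AD$. Hence it moves each $x_{p_l}$ by at most $8AD$. So both $v$ and $hvh^{-1}$ move $hy$ and $hz$ by at most $8AD$, while $d(hy,hz)\ge(r-2A)D\ge8\kappa AD$. By (S1) they commute. Therefore $h\in Z(v)$, that is, $v\in Z(h)$. Since $\ell_\rho(v)\le4AD$, we can take $B=\lceil8Ab\rceil+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that \eqref{noback} fails with $N$ large. Take $A$, $n$, $p_l$, $q_l$ from Lemma \ref{ladder}, and $R$, $B$ from Lemma \ref{stab}. Consider the values $l=1,1+R,1+2R,\dots$ with $l+R\le n$. There are at least $n/2R$ of them, and at least half satisfy
$$(p_{l+R}-p_l)+(q_l-q_{l+R})\le4AR .$$
To each of these we attach the data
$$\alpha=g_{p_l}^{-1}g_{p_{l+R}},\qquad\beta=g_{q_l}^{-1}g_{q_{l+R}},\qquad\chi(p_l),\qquad\chi(q_l).$$
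The number of possible data is bounded independently of $N$ and of the action. So if $N$ is large enough, there is a set $J$ of $B+1$ values of $l$ with the same data.

For $l\in J$ put $u_l=g_{p_l}^{-1}g_{q_l}$. Then
$$d(o,u_lo)=d(x_{p_l},x_{q_l})\le2AD,\qquad d(\alpha o,u_l\beta o)=d(x_{p_{l+R}},x_{q_{l+R}})\le2AD .$$
Fix $l_0\in J$. By the triangle inequality, each $u_lu_{l_0}^{-1}$ moves both $o$ and $\alpha o$ by at most $4AD$. Lemma \ref{stab}, applied to $p_{l_0},\dots,p_{l_0+R}$ and conjugated by $g_{p_{l_0}}$, shows that at most $B$ elements do so. Hence $u_l=u_{l'}$ for some $l<l'$ in $J$. The colours agree, but $q_l-p_l>q_{l'}-p_{l'}$. This contradicts tautness.
\end{proof}

\section{Leaves of disc-busting laminations}\label{leaves}

We return to $\Gamma=\pi_1(M)$. We need a loop theorem which controls intersection numbers. Its proof is the classical exchange argument on planar covers; compare \cite{Ma}.

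\begin{lemma}\label{loop}
Let $\lambda\in\ML(\partial M)$, and let $\omega$ be an essential closed curve on $\partial_0M$ which is null-homotopic in $M$. For every $\delta>0$ there is a meridian $c$ with $i(\lambda,c)\le i(\lambda,\omega)+\delta$.
\end{lemma}

\begin{proof}
The curve $\omega$ lifts to a closed curve in a component $\hat\Sigma$ of $\partial\tilde M$. This surface is planar, being a component of the domain of discontinuity of any $\rho_m$.

Fix $t>0$. Define the cost of a geodesic arc in $\hat\Sigma$ to be its transverse $\lambda$-measure plus $t$ times its length, an atom at an endpoint being counted with half its mass. Cost is additive under subdivision. Only finitely many closed geodesics of $\partial_0M$ have length below a given bound, so there is a closed geodesic $\alpha\subset\hat\Sigma$ of least cost.

We claim that $\alpha$ covers a simple closed geodesic. This is clear if it covers a leaf of $\lambda$, so assume that it does not. Then straightening an essential loop with a corner, made of arcs of $\alpha$ and its translates, strictly reduces the cost. If $\alpha$ crossed itself, it would contain an essential geodesic loop of smaller cost. So $\alpha$ is simple.

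If $\alpha$ crossed a translate $\alpha'$, then by planarity they would cross at two distinct points. Join these points by the cheaper of the two arcs of $\alpha$ and the cheaper of the two arcs of $\alpha'$. The resulting geodesic bigon is essential, and costs no more than $\alpha$. Straightening it gives a contradiction. This proves the claim.

Let $c$ be the simple closed geodesic covered by $\alpha$. Since $\Gamma$ is torsion-free, $c$ is null-homotopic in $M$, and by Dehn's lemma it is a meridian. We have $i(\lambda,c)\le i(\lambda,\omega)+t\,\mathrm{length}(\omega)$, and $t$ is arbitrary.
\end{proof}

By compactness, there are embedded geodesic arcs $I_1,\dots,I_e\subset\partial_0M$, each of length less than $1/4$, such that every geodesic segment of length $1/4$ meets one of them transversely. Choose lifts $\tilde I_1,\dots,\tilde I_e\subset\partial\tilde M$.

Let $\gamma$ be a complete geodesic on $\partial_0M$ and $\tilde\gamma$ a lift to $\partial\tilde M$. For each integer $j$, choose $\theta_j\in[j,j+1/4]$, an index $i_j$ and $g_j\in\Gamma$ such that $\tilde\gamma$ meets $g_j\tilde I_{i_j}$ transversely at time $\theta_j$. The elements $g_j^{-1}g_{j+1}$ lie in a finite set independent of $\gamma$. Enlarging $S$ changes $\|\rho\|$ and $D$ only by bounded factors, so we assume that $S$ contains this set. We call $(g_j)$ a {\em path of $\gamma$}.

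\begin{lemma}\label{taut}
Given $\eta,H>0$, there is $K$ with the following property. Suppose that $i(\lambda,c)\ge\eta$ for every meridian $c$, and that each $I_i$ has $\lambda$-measure at most $H$. Then every path of a geodesic $\gamma$ which does not cross $\lambda$ is $K$-taut.
\end{lemma}

\begin{proof}
Partition each $I_i$ into connected pieces, each of which is a single point or has measure at most $\eta/3$. The number of pieces can be bounded in terms of $H/\eta$. Colour $j$ by the index $i_j$ and the piece of $I_{i_j}$ containing $\gamma(\theta_j)$.

Suppose that $p\le q$ and $p'\le q'$ have matching colours, that $g_p^{-1}g_q=g_{p'}^{-1}g_{q'}$, and that $q-p\ne q'-p'$. Let $\zeta$ be the arc in $I_{i_p}$ between $\gamma(\theta_p)$ and $\gamma(\theta_{p'})$. Let $\zeta'$ be the arc in $I_{i_q}$ between $\gamma(\theta_q)$ and $\gamma(\theta_{q'})$. The four arcs
$$\gamma([\theta_p,\theta_q]),\quad\zeta',\quad\gamma([\theta_{p'},\theta_{q'}]),\quad\zeta$$
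form a closed curve $\omega$.

The element $g_{p'}g_p^{-1}=g_{q'}g_q^{-1}$ carries $g_p\tilde I_{i_p}$ to $g_{p'}\tilde I_{i_p}$, and $g_q\tilde I_{i_q}$ to $g_{q'}\tilde I_{i_q}$. So $\omega$ lifts to a closed curve in $\tilde M$, and is null-homotopic in $M$. It does not lift to a closed curve in $\bh^2$, because the lengths of its two sides along $\gamma$ differ by at least $1/2$, while $\zeta$ and $\zeta'$ have total length less than $1/2$. Thus $\omega$ is essential on $\partial_0M$.

Suppose that one of the two pieces involved has measure greater than $\eta/3$. Then it is a point on a closed leaf of weight greater than $\eta/3$. As $\gamma$ does not cross $\lambda$, it runs along this leaf. Both pieces are then points, so $\omega$ lies in the leaf and $i(\lambda,\omega)=0$.

Otherwise the closed arcs $\zeta$ and $\zeta'$ each have measure at most $\eta/3$. In $\bh^2$, a leaf of $\lambda$ which separates the ends of a lift of $\omega$ must meet a lift of $\zeta$ or $\zeta'$, since it crosses no lift of $\gamma$. Hence $i(\lambda,\omega)\le2\eta/3$.

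In both cases Lemma \ref{loop} gives a meridian $c$ with $i(\lambda,c)<\eta$, a contradiction.
\end{proof}

\begin{lemma}\label{open}
If $\lambda$ is disc-busting, there are a neighbourhood $U$ of $\lambda$ and $\eta>0$ such that $i(\mu,c)\ge\eta$ for all $\mu\in U$ and all meridians $c$.
\end{lemma}

\begin{proof}
Otherwise there are $\mu_n\to\lambda$ and meridians $c_n$ with $i(\mu_n,c_n)\to0$. Pass to a Hausdorff limit of the $c_n$. No leaf of this limit crosses $\lambda$, since arcs of $c_n$ near a crossing would have $\mu_n$-measure bounded below. By Theorem A, the limit has a homoclinic leaf.

A path of this leaf has indices $p_n<q_n$ with $q_n-p_n\to\infty$ and with $g_{p_n}^{-1}g_{q_n}$ in a finite set. But the path is $K$-taut for some $K$ by Lemma \ref{taut}, so $q_n-p_n$ takes only finitely many values. This is a contradiction.
\end{proof}

\section{Continuity and convergence}\label{convergence}

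In the setting of Section \ref{length}, call a set $\mathcal N$ of invariant measures {\em taut} if their masses are bounded and there are $K$ and a compact set $Q\subset\tilde Y$ with the following property: for each $v\in\tilde Y$ lying over the support of a measure in $\mathcal N$, there is a $K$-taut path $(g_j)$ with $\varphi_jv\in g_jQ$ for all $j$. By Lemmas \ref{taut} and \ref{open}, every disc-busting lamination has a taut neighbourhood in $\ML(\partial M)$.

\begin{prop}\label{uniform}
Let $\mathcal N$ be taut, and let $\kappa\ge1$ and $\eps>0$. For all sufficiently large $N$,
$$\ell_\rho(\nu)\le L_N(\rho,o,\nu)\le\ell_\rho(\nu)+\eps D$$
for every $\nu\in\mathcal N$, every $\kappa$-small action $\rho$ and every base point $o$.

Consequently, if the $\rho_n$ are $\kappa$-small, $\rho_n/s_n\to\rho$, and $\nu_n\in\mathcal N$ tends to $\nu$, then $s_n^{-1}\ell_{\rho_n}(\nu_n)\to\ell_\rho(\nu)$.
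\end{prop}

\begin{proof}
The first inequality holds by definition. Take $v$ and $(g_j)$ as above. Since $Q$ and the support of $\psi$ are compact, there is $C_1$, independent of $v,j,N,\rho$ and $o$, with
$$|F_N(\varphi_jv)-d(x_j,x_{j+N})|\le C_1D.$$
For $\eps'\in(0,1]$ and $N$ large, Proposition \ref{key} therefore gives
$$\sum_{i=0}^{k-1}F_N(\varphi_{iN}v)\le F_{kN}(v)+\eps'DkN+(k+1)C_1D .$$
Integrate with respect to $\nu$, divide by $kN$, and let $k\to\infty$. We get
$$L_N(\rho,o,\nu)\le\ell_\rho(\nu)+(\eps'+C_1/N)|\nu|D,$$
which proves the second inequality.

For the last assertion, the constants $D_n$ of $(\rho_n,o_n)$ satisfy $D_n\le C_2s_n$ for some $C_2$. By \eqref{finite}, $s_n^{-1}L_N(\rho_n,o_n,\nu_n)\to L_N(\rho,o,\nu)$ for each $N$. Hence, for all large $N$,
$$\limsup_n\,\bigl|s_n^{-1}\ell_{\rho_n}(\nu_n)-L_N(\rho,o,\nu)\bigr|\le C_2\eps .$$
Let $N\to\infty$ and then $\eps\to0$.
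\end{proof}

Together with Lemma \ref{small}, this proves Theorem \ref{cont}.

\begin{proof}[Proof of Theorem \ref{currents}]
Mineyev \cite{Mi} constructs a proper metric space $\tilde Y$ with a flow, whose orbits are isometrically embedded lines indexed by the ordered pairs of distinct points of $\partial\Gamma$. The group $\Gamma$ acts on it isometrically, properly and cocompactly, commuting with the flow. Currents correspond linearly and continuously to invariant measures on $Y=\tilde Y/\Gamma$. The current of $g\in\Gamma$ corresponds to arc length on its closed orbit, and so has length $\ell_\rho(g)$.

Take a compact $Q$ with $\Gamma Q=\tilde Y$, and partition it into $K$ sets of diameter less than $1/2$. For $v\in\tilde Y$ write $\varphi_jv=g_jv_j$ with $v_j\in Q$, and colour $j$ by the set containing $v_j$. After enlarging $S$, every such $(g_j)$ is a path. For $p\le q$ we have $q-p=d(v_p,g_p^{-1}g_qv_q)$. So the colours and the element $g_p^{-1}g_q$ determine the integer $q-p$ with an error less than $1$, and the path is $K$-taut.

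Thus every set of currents of bounded mass is taut. Now apply Lemma \ref{small} and Proposition \ref{uniform}. A constant sequence of actions gives the continuity of each $\ell_\rho$.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b)$\Rightarrow$(c) in Theorem \ref{main}]
The upper bound in (b) is \eqref{upper}. If the lower bound fails, there are $\mu_n\to\lambda$ and representations $\rho_n$ such that
$$s_n=\|\rho_n\|\longrightarrow\infty,\qquad s_n^{-1}\ell_{\rho_n}(\mu_n)\longrightarrow0 .$$
Choose base points $o_n$ which are moved at most $s_n+1$ by each generator. An ultralimit of the pointed spaces, rescaled by $s_n^{-1}$, is an $\br$-tree $T$ with an action $\rho$. Along a subsequence, $\rho_n/s_n\to\rho$.

The action has no global fixed point, by the definition of $s_n$. Suppose that $g$ and $h$ fix a non-degenerate arc of $T$. Then, along the ultrafilter, $\rho_n(g)$ and $\rho_n(h)$ move two points by $o(s_n)$, and these points are at distance comparable to $s_n$. By (S1), $g$ and $h$ commute. So the action is small, and Theorem B, applied to the minimal subtree, gives $\ell_\rho(\lambda)>0$. But $\lambda$ is disc-busting, so Theorem \ref{cont} gives $\ell_\rho(\lambda)=0$. This contradiction proves (b).

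Under the hypothesis of (c), assertion (b) bounds $\|\rho_n\|$. After conjugation a subsequence converges, and its limit is discrete and faithful by the theorem of Chuckrow and J{\o}rgensen.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(d) and of Theorem \ref{cusps}]
We treat both together, taking $P_0$ empty for (d). In the situation of Theorem \ref{cusps}, apply \cite[Theorem 2.2]{Th2} to each component of $\partial_0M-P_0$ which meets $\lambda$. After rescaling, it gives compactly supported laminations $\lambda_n\to\lambda$ with $\ell_{m_n}(\lambda_n)$ bounded. In (d) such laminations are given. By approximation, we may assume that they are weighted multi-curves.

By Lemma \ref{open}, for large $n$ every meridian $c$ in $\partial_0M-P_0$ satisfies $i(\lambda_n,c)=i(\lambda_n+P_0,c)\ge\eta$. The collar lemma then bounds $\ell_{m_n}(c)$ below by some $r>0$ independent of $c$ and $n$. Let $\rho_n$ be the representation with conformal boundary $m_n$. The curves of $P_0$ are parabolic, so Theorem C gives
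$$\ell_{\rho_n}(\lambda_n+P_0)\le\Lip(r)\,\ell_{m_n}(\lambda_n).$$
Now apply (a)$\Rightarrow$(c) to $\lambda+P_0$.
\end{proof}

\section{Divergence}\label{divergence}

It remains to show that (c) and (d) both fail when $\lambda$ is not doubly incompressible.

No essential annulus has both boundary curves on tori. If one boundary curve lies on a torus, we replace the annulus by the frontier of a regular neighbourhood of its union with that torus. The new annulus is essential, and intersection numbers with its boundary are doubled. So from now on all essential discs and annuli have their boundary in $\partial_0M$.

\begin{lemma}\label{short}
For every $R$ there is $r>0$ with the following property. If $E$ is an essential disc or annulus and each component of $\partial E$ has length at most $r$ in $m$, then $\|\rho_m\|\ge R$.
\end{lemma}

\begin{proof}
Identify $M$ minus its boundary tori with $(\bh^3\cup\Omega)/\rho_m(\Gamma)$. The lifts of $E$ are dual to a simplicial tree, on which $\Gamma$ has no global fixed point since $E$ is essential. By Serre's lemma, some element $s$, which is a generator or a product of two generators, is hyperbolic on this tree. Torus subgroups fix vertices, so $\rho_m(s)$ is loxodromic. Some lift $\tilde E$ separates the two ends of its axis. Since $\ell_{\rho_m}(s)\le2\|\rho_m\|$, it suffices to show that $\ell_{\rho_m}(s)\geq2R$ when $r$ is small.

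\smallskip\noindent{\em First case: $E$ is a disc.}
Put the fixed points of $s$ at $0$ and $\infty$. The collar about $\partial E$ lifts to an annulus in $\Omega$ separating $0$ from $\infty$, whose modulus tends to infinity as $r\to0$. By Teichm\"uller's theorem on ring domains, it contains a round annulus $\{a<|z|<a'\}$, with $a'/a\to\infty$ uniformly as $r\to0$. This round annulus misses the $\langle s\rangle$-orbit of any third limit point. Hence $\ell_{\rho_m}(s)\ge\log(a'/a)$. Let $r_0$ be a small value of $r$ which works for discs.

\smallskip\noindent{\em Second case: $E$ is an annulus.}
By the first case we may assume that no meridian is shorter than $r_0$. So the nearest point retraction $\pi$ is $\Lip(r_0)$-Lipschitz. Put $\delta=\Lip(r_0)\,r$. Let $c$ generate the stabiliser of $\tilde E$. It does not commute with $s$, since $Z(s)$ is cyclic and $c$ is elliptic on the tree.

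After an isotopy, the boundary lines of $\tilde E$ are curves $\beta_\pm:\br\to\Omega$ such that $\beta_\pm(t+1)=c\beta_\pm(t)$ is within Poincar\'e distance $r$ of $\beta_\pm(t)$. For each $t$, join $\beta_-(t)$ to $\pi\beta_-(t)$, then to $\pi\beta_+(t)$, then to $\beta_+(t)$, by geodesics. By convexity, $c$ moves each point of the middle segment by at most $\delta$. These broken geodesics sweep out a $c$-equivariant strip. As $\bh^3\cup\Omega$ is contractible, this strip is equivariantly homotopic to $\tilde E$ relative to the boundary.

The isometries $s$ and $c$ have no common fixed point at infinity, so the axis of $s$ meets the track of this homotopy in a compact set. It crosses $\tilde E$ an odd number of times, and hence meets the strip. The axis lies in the convex hull, so it meets a middle segment. This gives a point $x$ on the axis with $d(x,cx)\le\delta$. The point $y=sx$ is moved at most $\delta$ by $scs^{-1}$.

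Suppose that $\ell_{\rho_m}(s)<2R$. The points $c^jy$ with $0\le j\le1/\delta$ then lie in the ball of radius $2R+1$ about $x$. If $\delta$ is small in terms of $R$, two of them are closer than the Margulis constant. So a non-trivial power of $c$ commutes with $scs^{-1}$. This forces $s\in Z(c)$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that $\lambda$ is not doubly incompressible. Given $R$ and a neighbourhood $U$ of $\lambda$, we shall find $\mu\in U$ and $m\in\mathcal T(\partial_0M)$ with
\begin{equation}\label{goal}
\ell_m(\mu)\le1,\qquad\ell_{\rho_m}(\mu)\le1,\qquad\|\rho_m\|\ge R .
\end{equation}
Letting $R\to\infty$ and shrinking $U$ then disproves both (c) and (d).

Take a small $r$ as in Lemma \ref{short}, and let $\delta>0$ be specified below. Choose an essential disc or annulus $E$ with $i(\lambda,\partial E)<\delta$. Extend the curves of $\partial E$, with weight one, to a weighted pants decomposition $P$ of $\partial_0M$ with $i(\lambda,P)<\delta$. Choose a weighted multi-curve $\mu\in U$ which crosses every curve of $P$ and satisfies $i(\mu,P)<\delta$.

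If $\mu$ is not disc-busting, then, being a multi-curve, it has zero intersection number with some meridian. Choose $m$ in which this meridian and all the components of $\mu$ are sufficiently short. Then \eqref{goal} follows from Lemma \ref{short} and the last part of Theorem C.

Now suppose that $\mu$ is disc-busting. On each component of $\partial_0M$, the multi-curves $\mu$ and $P$ fill. They are therefore the vertical and horizontal foliations of a quadratic differential, whose area $a$ is less than $\delta$. Along the corresponding Teichm\"uller ray, $\mu$ and $P$ have extremal lengths $e^{-2t}a$ and $e^{2t}a$. The square of hyperbolic length is at most extremal length times hyperbolic area. Taking these rays on all components, we get $(m_t)_{t\ge0}$ with
$$\ell_{m_t}(\mu)\le C_3e^{-t}\sqrt\delta,\qquad\ell_{m_0}(P)\le C_3\sqrt\delta,$$
where $C_3$ depends only on $\partial_0M$. Choose $\delta$ so that $C_3\sqrt\delta\le\min\{1,r,1/\Lip(r)\}$.

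If no meridian of $m_0$ is shorter than $r$, take $m=m_0$. Each component of $\partial E$ then has length at most $r$. Otherwise consider the length of the shortest meridian of $m_t$, which is continuous in $t$. It tends to infinity by the collar lemma, because $\mu$ is disc-busting and $\ell_{m_t}(\mu)\to0$. Take $m=m_t$ at a time when it equals $r$.

In both cases Lemma \ref{short} gives $\|\rho_m\|\ge R$. In both cases no meridian is shorter than $r$, so Theorem C gives $\ell_{\rho_m}(\mu)\le\Lip(r)\ell_m(\mu)\le1$. This proves \eqref{goal}.
\end{proof}

We finish with the partial converse for the Thurston compactification. Let $\mathcal Z$ be the set of non-zero weighted multi-curves which have zero intersection number with the boundary of some essential disc or annulus.

\begin{prop}\label{thurston}
If $\lambda\ne0$ lies in the closure of $\mathcal Z$, there is a sequence $m_n$ converging to $[\lambda]$ in the Thurston compactification with $\|\rho_{m_n}\|\to\infty$. If $\partial_0M$ is connected, this applies to every arational uniquely ergodic lamination which is not doubly incompressible.
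\end{prop}

\begin{proof}
By a diagonal argument we may assume that $\lambda=\sum w_jc_j$ and $i(\lambda,\partial E)=0$. Take Fenchel--Nielsen coordinates for a pants decomposition containing the $c_j$ and the curves of $\partial E$. Let $m_n$ have zero twists, with length $e^{-nw_j}$ on $c_j$ and length $1/n$ on the other pants curves. The standard collar estimates give $\ell_{m_n}(c)=2n\,i(\lambda,c)+O(\log n)$ for each curve $c$. So $m_n\to[\lambda]$, and $\|\rho_{m_n}\|\to\infty$ by Lemma \ref{short}.

For the second assertion, take $E_n$ with $i(\lambda,\partial E_n)\to0$, and a component $c_n\in\mathcal Z$ of $\partial E_n$. Any projective limit of the $c_n$ has zero intersection number with $\lambda$, and therefore equals $[\lambda]$.
\end{proof}

We do not know whether the closure of $\mathcal Z$ contains every lamination which is not doubly incompressible.

\end{document}
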